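\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\bA}{\mathbb A}
\newcommand{\one}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\sVec}{\mathrm{sVec}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\iEnd}{\underline{\mathrm{End}}}
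\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\can}{can}

\title{The Brauer group of triangular Hopf algebras\\
and of finite symmetric tensor categories\\ in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the Brauer group of every finite symmetric tensor category, and so
of every finite-dimensional triangular Hopf algebra, over an algebraically
closed field of any characteristic. In characteristic different from $2$ it is
the Schur multiplier of the associated finite group scheme, multiplied by
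$\Z_2$ exactly when the category contains the super vector spaces. In
characteristic $2$ it is the kernel of an explicit epimorphism defined on a
group of multiplicative line bundles. We also determine the Brauer groups of
all the higher Verlinde categories. For triangular Hopf algebras in
characteristic zero the results reduce to Carnovale's formula.
\end{abstract}

\section*{Introduction}

Let $k$ be an algebraically closed field of characteristic $p\ge0$. When $p=0$,
a finite-dimensional triangular Hopf algebra $(H,R)$ is a Drinfeld twist of a
modified supergroup algebra $k[\Gamma]\ltimes\wedge V$, where $\Gamma$ is a
finite group with a central element $u$, $u^2=1$, acting on $V$ by $-1$
\cite{EG}. Carnovale \cite{Ca} proved that the Brauer group of the category of
$H$-modules is then
\begin{equation}\label{carnovale}
BM(k,H,R)\cong H^2(\Gamma,k^\times)\times S^2(V^*)^\Gamma\times\Z_2^{\,\epsilon},
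\end{equation}
where $\epsilon=1$ if $u\ne1$ and $\langle u\rangle$ is a direct factor of
$\Gamma$, and $\epsilon=0$ otherwise. Her computation also covers modified
supergroup algebras of dimension prime to $p$. The semisimple case was revisited
by Davydov and Nikshych \cite[\S6]{DN2}. For trivial $R$-matrices the subject
goes back to Long \cite{Lo} and Beattie \cite{Be}.

Two new phenomena appear when $p>0$. A finite supergroup scheme can have a
non-reduced even part and a nonzero odd bracket. Moreover, a finite symmetric
tensor category need not be a category of representations of a supergroup
scheme, as the Verlinde categories $\Ver_{p^n}$ of \cite{BEO} show. It was
recently proved by Coulembier and Flake \cite{CF}, and also in \cite{OA}, that
every finite symmetric tensor category fibres over some $\Ver_{p^n}$. The Brauer
group of the semisimple category $\Ver_p$ can be read from the list of its
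simple algebras in \cite[\S3]{Et}, which rests on the classification of its
module categories. That argument does not apply for $n\geq2$, and we know of no
earlier computation for general $n$.

Our results are the following. The first one extends (\ref{carnovale}) to all
triangular Hopf algebras in odd characteristic.

\begin{thmA}
Let $p\neq2$ and let $(H,R)$ be a finite-dimensional triangular Hopf algebra,
with associated finite supergroup scheme $G$ and parity element $u\in G(k)$. Then
\[
BM(k,H,R)\cong\begin{cases}
H^2(G,\Gm)\times\Z_2&\text{if $u\ne1$ and $\langle u\rangle$ is a direct factor of $G(k)$,}\\
H^2(G,\Gm)&\text{otherwise.}\end{cases}
\]
If $G_0$ is the even part of $G$ and $V$ is the odd part of its Lie superalgebra,
there is an exact sequence
\[
\Hom(G_0,\Gm)\to S^2(V^*)^{G_0}\to H^2(G,\Gm)\to H^2(G_0,\Gm)\to\Ext^1_{G_0}(S^2V,k).
\]
\end{thmA}

The two outer maps are built from the bracket $S^2V\to\Lie(G_0)$. They vanish
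for $p=0$, and both can be nonzero for $p>0$. Theorem A is a consequence of the
next result, which has no restriction on $p$ and does not require a Hopf algebra.

\begin{thmB}
Let $\C$ be a finite symmetric tensor category. Choose a fibre functor to $\sVec$
if $p=0$, and to $\Ver_{p^n}$, $p^n>2$, if $p>0$. Let $G$ be its automorphism
group scheme.
\begin{enumerate}
\item If $p\ne2$, then $\Br(\C)\cong H^2(G,\Gm)\times\Z_2$ when $\C$ contains
$\sVec$, and $\Br(\C)\cong H^2(G,\Gm)$ otherwise.
\item If $p=2$, there is an exact sequence
$1\to\Br(\C)\to M(G)\to\Hom(G,\alpha_2)\to1$, where $M(G)$ is the group of
multiplicative line bundles on $G$.
\item If $p>0$, then $\Br(\C)$ has finite exponent.
\end{enumerate}
\end{thmB}

The answer for $p=2$ is less explicit than the one for $p\ne2$. We turn it into a
product formula for cocommutative Hopf algebras with $R=1\ot1+d\ot d$, which are
the analogues in characteristic $2$ of the pairs $(k[\Gamma],R_u)$ of \cite{Ca};
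see Theorem \ref{hopftwo}. Finally, we compute the Brauer groups of the Verlinde
categories themselves.

\begin{thmC}
For $p$ odd and $n\ge1$, $\Br(\Ver_{p^n})\cong\Z_2$ and $\Br(\Ver^+_{p^n})=1$.
For $p=2$ and $n\ge2$, $\Br(\Ver_{2^n})=1$ and $\Br(\Ver_{2^n}^+)\cong\Z_2$.
\end{thmC}

The paper is arranged as follows. Section \ref{prelim} states the results we
quote. In Section \ref{sequence} we obtain an exact sequence for $\Br(\C)$ from
an arbitrary fibre functor. We evaluate it in Section \ref{computation}. Theorem C
is proved in Section \ref{verlinde}: we show that Brauer classes have finite
order, split them in a finite graded extension, and apply \cite{CF} to that
extension. Section \ref{hopf} deals with Hopf algebras, Section \ref{comparison}
relates our sequence to known ones, and Section \ref{example} works out a family
of examples.

\section{Preliminaries}\label{prelim}

Tensor categories are $k$-linear in the sense of \cite{EGNO}. Unless stated
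otherwise they are finite and symmetric, and tensor functors are exact and
symmetric. Tensor subcategories are closed under subquotients. A formula written
with elements, such as $ta=g(a)t$, stands for an equality of morphisms, with the
symmetry inserted whenever letters are permuted.

\subsection{The Verlinde categories}

Let $p>0$ and $p^n>2$. We use the following facts from
\cite[Theorem 1.3, \S4, Corollary 4.61]{BEO}.

\begin{itemize}
\item[(V1)] There is a full symmetric monoidal functor from tilting
$SL_2$-modules to $\Ver_{p^n}$. Let $T_i$ be the image of the indecomposable
tilting module of highest weight $i$. The object $T_1$ is simple, generates
$\Ver_{p^n}$, and has Frobenius--Perron dimension $2\cos(\pi/p^n)$. All simple
objects are self-dual, by the Steinberg tensor product theorem.
\item[(V2)] $\Ver_{p^n}$ is $\Z_2$-graded with $T_1$ odd. Its even part
$\Ver_{p^n}^+$ is generated by $T_1\ot T_1$, and the Frobenius--Perron dimensions
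of its objects span $\Z[2\cos(2\pi/p^n)]$. If $p$ is odd, then
$\Ver_{p^n}=\Ver_{p^n}^+\boxtimes\sVec$.
\item[(V3)] The tensor subcategories of $\Ver_{p^n}$ are $\Vect$, $\sVec$ (for $p$
odd), and $\Ver_{p^j}^+$, $\Ver_{p^j}$ for $2<p^j\le p^n$. For $p=2$ they form a
strictly increasing chain. They are all incompressible: any tensor functor out of
one of them is an equivalence onto a tensor subcategory.
\end{itemize}

It follows that the only integral categories in this list are $\Vect$, $\sVec$ and
$\Ver_4^+$. The last one is the category of modules over $k[d]/(d^2)$, with $d$
primitive and $R$-matrix $1\ot1+d\ot d$. We write $\Pi$ for the odd line of $\sVec$.

\begin{theorem}[\cite{De2} for $p=0$; {\cite[Theorem B]{CF}} and \cite{OA} for $p>0$]\label{fibre}
Every finite symmetric tensor category has a tensor functor to $\sVec$ if $p=0$,
and to some $\Ver_{p^n}$ if $p>0$.
\end{theorem}

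\subsection{Group schemes in a tensor category}

Let $F\colon\C\to\D$ be a tensor functor. Its tensor automorphisms form a finite
group scheme $G$ in $\D$, that is, a commutative Hopf algebra $\cO=\cO(G)$ in $\D$.
For a commutative algebra $B$ in $\D$, we write $G(B)$ for the group of algebra
maps $\cO\to B$, and we put $Y_B=B\ot Y$. The group scheme $\pi=\pi(\D)$ attached to
the identity functor acts \emph{canonically} on every object of $\D$, and there is
a homomorphism $\phi\colon\pi\to G$. The canonical action of $\pi$ on $G$ is
conjugation through $\phi$. We need two results from \cite[\S8]{De1}.

\begin{itemize}
\item[(D1)] $F$ identifies $\C$ with the category $\Rep(G,\phi)$ of those
representations of $G$ in $\D$ on which $\phi$ induces the canonical action of $\pi$.
\item[(D2)] The functor $X\boxtimes W\mapsto F(X)\ot W$, with trivial action on $W$,
is an equivalence from $\C\boxtimes\D$ to the category of all representations of
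$G$ in $\D$.
\end{itemize}

Statement (D2) is (D1) for the functor $\C\boxtimes\D\to\D$, whose group scheme is
$G\times\pi\cong G\rtimes\pi$. It implies that an object of $\C$ with trivial
$G$-action is a sum of copies of $\one$. We usually omit $F$ from the notation.

\subsection{The Brauer group $\Br(\C)$}

Put $\iEnd(X)=X\ot X^*$. A nonzero algebra $A$ in $\C$ is \emph{Azumaya} if the
natural map $A\ot A^\op\to\iEnd(A)$ is an isomorphism. Azumaya algebras modulo
those of the form $\iEnd(X)$, $X\neq0$, form the abelian group $\Br(\C)$, and
$[A]=1$ if and only if $A\cong\iEnd(X)$ for some $X$. For a triangular Hopf
algebra, $BM(k,H,R)$ is the Brauer group of its module category.

An algebra $A$ is Azumaya if and only if $Y\mapsto Y\ot A$ is an equivalence from
$\C$ to the category of $A$-bimodules \cite{VZ}. The inverse sends a bimodule $N$ to
its centralizer $N^A$. In particular, an algebra map $A\to E$ gives an isomorphism
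of algebras $A\ot E^A\cong E$.

By \cite[Theorem 7.1]{CSZ}, an algebra in a finite tensor category is exact if and
only if it has no nonzero nilpotent ideal, if and only if it is a product of simple
algebras. We record two consequences.

\begin{lemma}\label{centralsimple}
A simple algebra $A$ in $\C$ whose centre $A^A$ is $\one$ is Azumaya.
\end{lemma}
\begin{proof}
Since $A$ is exact and indecomposable, the $A$-bimodules form a finite tensor
category $\mathcal B$, not necessarily symmetric, with
$\FPdim\mathcal B=\FPdim\C$ \cite[\S\S7.12, 7.16]{EGNO}. The exact monoidal functor
$Y\mapsto Y\ot A$ has right adjoint $N\mapsto N^A$. If $\mathcal B'\subset\mathcal B$
is its image, then $\FPdim\C/\FPdim\mathcal B'=\FPdim(A^A)=1$ by
\cite[Lemma 6.2.4]{EGNO}. So $\C$, $\mathcal B'$ and $\mathcal B$ have the same
dimension, and the functor is an equivalence \cite[\S6.3]{EGNO}.
\end{proof}

\begin{lemma}\label{radical}
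Let $\D$ be $\sVec$ or a tensor subcategory of $\Ver_{p^n}$. Every commutative algebra
$B$ in $\D$ has a nilpotent ideal $J$ such that $B/J$ is a product of copies of $\one$.
\end{lemma}
\begin{proof}
Let $J$ be the largest nilpotent ideal. Then $B/J$ is a product of simple exact
commutative algebras. In an incompressible category the only such algebra is $\one$
\cite[Lemma 6.1.7]{CEO}.
\end{proof}

\section{The Brauer group of $\Rep(G,\phi)$}\label{sequence}

In this section $F\colon\C\to\D$ is any tensor functor, so that $\C=\Rep(G,\phi)$.

\subsection{The group $M(G)$}

For an $\cO$-module $L$ in $\D$ and $g\in G(B)$, let $L_g=B\ot_\cO L$.

\begin{definition}
A \emph{multiplicative line bundle} on $G$ is an invertible $\cO$-module $L$ with
isomorphisms $L_g\ot_BL_h\to L_{gh}$, $t\ot s\mapsto ts$, for all $B$ and all
$g,h\in G(B)$, that are associative and compatible with base change. The isomorphism
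classes of multiplicative line bundles form an abelian group $M(G)$ under $\ot_\cO$.
\end{definition}

The product of $L\ot L'$ uses the symmetry $L'_g\ot L_h\to L_h\ot L'_g$. Note also
that $L_1\cong B$ canonically.

The symmetry of $L_g\ot_BL_g$ is multiplication by an element of $\mu_2(B)$. This
defines a homomorphism $G\to\mu_2$, the \emph{parity} of $L$. We denote by
$H^2(G,\Gm)$ the subgroup of $M(G)$ where the parity is trivial. For such an $L$ the
algebra $\bigoplus_{i\in\Z}L^{\ot i}$ is commutative, and it is the coordinate ring of
a central extension of $G$ by $\Gm$. Thus $H^2(G,\Gm)$ is the Schur multiplier of $G$.
If $\D=\sVec$, even invertible $\cO$-modules are free, and $H^2(G,\Gm)$ is the usual
group of $2$-cocycles $G\times G\to\Gm$ modulo coboundaries.

Let $L\in M(G)$. Since $L_g$ is invertible, there is a unique isomorphism
$\ad_g\colon L_h\to L_{ghg^{-1}}$ such that
\begin{equation}\label{ad}
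ts=\ad_g(s)\,t\qquad(t\in L_g,\ s\in L_h).
\end{equation}
By associativity and uniqueness, $\ad_g(ss')=\ad_g(s)\ad_g(s')$ and
$\ad_{gg'}=\ad_g\ad_{g'}$. This makes $L$ a representation of $G$, compatibly with
its product and with the conjugation action on $\cO$.

The canonical action of $\gamma\in\pi(B)$ on the $\cO$-module $L$ gives isomorphisms
$\can_\gamma\colon L_h\to L_{\phi(\gamma)h\phi(\gamma)^{-1}}$. They have the same two
properties, because the product of $L$ is a morphism in $\D$. Define
$b_L(\gamma,h)\in\Gm(B)$ by
\[
\can_\gamma=b_L(\gamma,h)\,\ad_{\phi(\gamma)}\quad\text{on }L_h .
\]
Let $P(\pi,G)$ be the group of pairings, that is, of bimultiplicative maps
$\pi\times G\to\Gm$.

\begin{lemma}\label{pairing}
The assignment $L\mapsto b_L$ is a homomorphism $b\colon M(G)\to P(\pi,G)$. Moreover
$b_L=1$ if and only if the representation $L$ belongs to $\C$.
\end{lemma}
\begin{proof}
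Both $\can$ and $\ad$ respect the product of $L$, so $b_L(\gamma,-)$ is a character
of $G$. In particular it is invariant under conjugation. Both are actions, so
\[
b_L(\gamma\gamma',h)=b_L(\gamma,\phi(\gamma')h\phi(\gamma')^{-1})\,b_L(\gamma',h)
=b_L(\gamma,h)\,b_L(\gamma',h).
\]
On $L\ot L'$ each of the two actions is the tensor product of the actions on the
factors, so $b$ is a homomorphism. The last assertion is the definition of
$\Rep(G,\phi)$.
\end{proof}

\subsection{The exact sequence}

Let $A$ be an Azumaya algebra in $\C$. Following Rosenberg and Zelinsky \cite{RZ}, put
\[
L^A_g=\{t\in A_B\ :\ ta=g(a)t\text{ for all }a\in A\}\qquad(g\in G(B)).
\]
More precisely, $L_g^A$ is the centralizer in $\D$ of the bimodule $A_B$ with left
action twisted by $g$. So multiplication $L_g^A\ot A\to A_B$ is an isomorphism. As
$-\ot A$ is exact and faithful, this property characterizes $L_g^A$:

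\begin{itemize}
\item[$(*)$] If a map of $B$-modules $N\to A_B$ factors through $L_g^A$ and induces an
isomorphism $N\ot A\to A_B$, then $N\to L_g^A$ is an isomorphism.
\end{itemize}

By $(*)$, the modules $L_g^A$ commute with base change, $L_1^A=B$, and multiplication
in $A_B$ gives isomorphisms $L_g^A\ot_BL_h^A\to L_{gh}^A$. Hence they form a
multiplicative line bundle $L^A\subset A\ot\cO$.

\begin{lemma}\label{lambda}
The assignment $[A]\mapsto L^A$ is a homomorphism $\lambda\colon\Br(\C)\to M(G)$ with
image in $\Ker b$.
\end{lemma}
\begin{proof}
By $(*)$ we have $L^{A\ot A'}\cong L^A\ot L^{A'}$. If $A=\iEnd(X)$ with $X\in\C$, the
operators by which $G$ acts on $X$ trivialize $L^A$ multiplicatively. So $\lambda$ is a
well-defined homomorphism. Comparing (\ref{ad}) with the definition of $L^A$ shows
that $\ad_g$ is the restriction of the action of $g$ on $A_B$. Thus $L^A$ is a
subrepresentation of $A\ot\cO\in\C$, and Lemma \ref{pairing} applies.
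\end{proof}

\begin{lemma}\label{injective}
The homomorphism $\lambda$ is injective.
\end{lemma}
\begin{proof}
A trivialization of $L^A$ is a homomorphism $f$ from $G$ to the group of units of $A$
such that $g(a)=f(g)af(g)^{-1}$. Let $A'$ be the object $A$ of $\D$, with $g$ acting by
left multiplication by $f(g)$. By (D2) there is a nonzero equivariant map
$X\ot W\to A'$ with $X\in\C$ and with trivial action on $W$. So the object of
invariants $N=(X^*\ot A')^G$ is a nonzero right $A$-submodule of $X^*\ot A$ in $\D$.

Now regard $X^*\ot A$ as an object of $\C$. Here $g$ acts by
$\xi\ot a\mapsto g\xi\ot f(g)af(g)^{-1}$, and on $N$ this is right multiplication by
$f(g)^{-1}$. Hence $N$ is a right $A$-module in $\C$ on which $G$ acts through $A$.

Choose a simple submodule $S\subset N$ in $\C$, and let $E\subset\iEnd(S)$ be the
centralizer of $A^\op$. Since $G$ acts on $S$ through $A$, it acts trivially on $E$.
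So $E$ is a sum of copies of $\one$. By Schur's lemma $\Hom(\one,E)=\End_A(S)=k$, hence
$E=\one$. Therefore $A^\op\cong A^\op\ot E\cong\iEnd(S)$ in $\C$, and $[A]=1$.
\end{proof}

\begin{lemma}\label{surjective}
Every $L\in\Ker b$ is isomorphic to $L^A$ for some Azumaya algebra $A$ in $\C$.
\end{lemma}
\begin{proof}
We first construct the twisted group algebra of $L$. Let $K$ be the dual, in $\D$, of
the inverse $\cO$-module $L^{-1}$. For $Y\in\D$ we have
\[
\Hom(K,Y)=\Hom(\one,Y\ot L^{-1})=\Hom_\cO(L,Y\ot\cO).
\]
Thus there is a universal family of $B$-linear maps $i_g\colon L_g\to K_B$ compatible
with base change. In the same way $K\ot K$ and $K\ot K\ot K$ are universal for families
defined on $L_g\ot L_h$ and on $L_g\ot L_h\ot L_l$. So the rule $i_g(t)i_h(s)=i_{gh}(ts)$
makes $K$ a nonzero associative algebra with unit $i_1$.

The construction is $G$-equivariant and $L\in\C$, so $K$ is an algebra in $\C$. The
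action is given by $g(i_h(s))=i_{ghg^{-1}}(\ad_g s)$. We claim that
\begin{equation}\label{inner}
i_g(t)\,x=g(x)\,i_g(t)\qquad(t\in L_g,\ x\in K).
\end{equation}
By universality it is enough to take $x=i_h(s)$, and then the claim is (\ref{ad}).

Let $A$ be a simple quotient of $K$ in $\C$, and let $f_g\colon L_g\to A_B$ be induced
by $i_g$. Multiplication through $f_g$, on either side, is an isomorphism
$L_g\ot A\to A_B$, because $f_{g^{-1}}$ provides an inverse. If $z$ lies in the centre
$Z$ of $A$, then (\ref{inner}) gives $(g(z)-z)f_g(t)=0$, so $g(z)=z$. Therefore $Z$ is
a sum of copies of $\one$. Since $\Hom(\one,Z)$ is the endomorphism algebra of the simple
bimodule $A$, we get $Z=\one$. By Lemma \ref{centralsimple}, $A$ is Azumaya. Finally,
(\ref{inner}) and $(*)$ show that the maps $f_g$ form an isomorphism $L\to L^A$, and
they are multiplicative.
\end{proof}

The last three lemmas give the following theorem.

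\begin{theorem}\label{exact}
For every tensor functor $\C\to\D$ between finite symmetric tensor categories, the
sequence
\[
1\longrightarrow\Br(\C)\xrightarrow{\ \lambda\ }M(G)\xrightarrow{\ b\ }P(\pi,G)
\]
is exact.
\end{theorem}

\section{The computation of $\Br(\C)$}\label{computation}

We now take for $\D$ one of the following categories $\V$: either $\sVec$ or
$\Ver_{p^n}$ if $p\ne2$, and either $\Ver_4^+$ or $\Ver_{2^n}$, $n\geq2$, if $p=2$. By
Theorem \ref{fibre}, every $\C$ fibres over such a $\V$.

\subsection{The pairings}

Let $\V_0\subset\V$ consist of the objects all of whose composition factors are
invertible. It is an integral tensor subcategory, closed under extensions. By (V3),
$\V_0=\sVec$ if $p\neq2$ and $\V_0=\Ver_4^+$ if $p=2$. Its group scheme
$\bA=\pi(\V_0)$ is an ordinary commutative group scheme, which we write additively. It
is its own Cartier dual through the pairing $e$ given below.
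\[
\begin{array}{c|ccc}
&\bA&e(x,y)&\End(\bA)\\ \hline
p\ne2&\Z_2&(-1)^{xy}&\mathbb F_2\\
p=2&\alpha_2&1+xy&k
\end{array}
\]
Restriction to $\V_0$ is a quotient map $\pi\to\bA$, $\gamma\mapsto\bar\gamma$.

\begin{lemma}\label{pairings}
Every pairing $\pi\times G\to\Gm$ has the form $(\gamma,g)\mapsto e(\bar\gamma,a(g))$ for
a unique $a\in\Hom(G,\bA)$.
\end{lemma}
\begin{proof}
Given a pairing $\psi$, let $\gamma\in\pi$ act on $\cO$ by multiplication by the function
$\psi(\gamma,-)$. By (D2) for the identity functor, this representation is an object of
$\V\boxtimes\V$. Let $J\subset\cO$ be as in Lemma \ref{radical}. Each $J^i/J^{i+1}$ is a
direct sum of objects on which $\pi$ acts through a character $\psi(-,x)$ with
$x\in G(k)$. A character of $\pi$ is an invertible object of $\V\boxtimes\V$, so it has the
form $Z\boxtimes Z'$ with $Z$ and $Z'$ invertible. Hence all composition factors of our
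representation lie in $\V_0\boxtimes\V$. This subcategory is closed under extensions
because $\V_0$ is, so it contains the representation. Therefore $\pi$ acts through $\bA$.
Applying the action to $1\in\cO$, we see that $\psi$ factors through $\bA\times G$. The
statement follows by Cartier duality.
\end{proof}

From now on we regard $b$ as a homomorphism $M(G)\to\Hom(G,\bA)$. Let $a\in\Hom(G,\bA)$.
Applying the lemma to the pairing $e(a\phi(\gamma),x)$ on $\pi\times\bA$, we find a scalar
$\kappa(a)\in\End(\bA)$ with
\[
a\phi(\gamma)=\kappa(a)\bar\gamma .
\]
The map $\kappa$ is $\End(\bA)$-linear.

We define a multiplicative line bundle $\Lambda$ on $\bA$. Its fibre $\Lambda_x$ has a
generator $t_x$, and the product is $t_xt_y=t_{x+y}$. For $p\ne2$ we take $t_0$ even and
$t_1$ odd. For $p=2$ we put $dt_x=xt_x$. In both cases $y\in\bA$ acts canonically on $t_x$
by $e(y,x)$, and the symmetry sends $t_x\ot t_y$ to $e(x,y)\,t_y\ot t_x$.

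For $a,a'\in\Hom(G,\bA)$, let $\Lambda^a\in M(G)$ be the pull-back of $\Lambda$ along $a$.
Let $\langle a,a'\rangle\in H^2(G,\Gm)$ be the class of the cocycle
$(g,h)\mapsto e(a'(g),a(h))$.

\begin{lemma}\label{standard}
The symbol $\langle a,a'\rangle$ is biadditive, $\langle a,a\rangle=1$, and
\[
\Lambda^a\ot\Lambda^{a'}\cong\Lambda^{a+a'}\ot\langle a,a'\rangle,\qquad
b(\Lambda^a)=(1+\kappa(a))\,a .
\]
\end{lemma}
\begin{proof}
Biadditivity is clear. The cocycle $e$ on $\bA$ is the coboundary of the function
$x\mapsto(\sqrt{-1})^{x}$, $x\in\{0,1\}$, if $p\ne2$, and of $x\mapsto1+x$ if $p=2$. Hence
$\langle a,a\rangle=1$. When we multiply $t_{a(g)}\ot t_{a'(g)}$ by
$t_{a(h)}\ot t_{a'(h)}$, the symmetry contributes the factor $e(a'(g),a(h))$. This gives the
first formula. On the generator of $\Lambda^a_h$, the map $\can_\gamma$ is multiplication by
$e(\bar\gamma,a(h))$. By (\ref{ad}), $\ad_{\phi(\gamma)}$ is multiplication by
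$e(a\phi(\gamma),a(h))=e(\bar\gamma,\kappa(a)a(h))$. Since $e^2=1$, the second formula
follows.
\end{proof}

\subsection{The main results}

The next lemma isolates the group-theoretic step. It will be used again in Section
\ref{hopf}.

\begin{lemma}\label{untwist}
Let $N\subset M(G)$ be a subgroup containing all the classes $\langle a,a'\rangle$. Suppose
that every $L\in M(G)$ can be written uniquely as $\Lambda^a\ot\nu$ with $\nu\in N$, and that
$\kappa(b(\nu))=0$ for all $\nu\in N$. Then $\Br(\C)\cong N\times\Z_2$ if $\kappa(a)=1$ for
some $a\in\Hom(G,\bA)$, and $\Br(\C)\cong N$ otherwise.
\end{lemma}
\begin{proof}
We identify $\Br(\C)$ with $\Ker b$. By Lemma \ref{standard}, $\Lambda^a\ot\nu\mapsto a$ is a
homomorphism, and $\Lambda^a\ot\nu\in\Ker b$ if and only if $b(\nu)=(1+\kappa(a))a$. Applying
$\kappa$ to this equation gives $\kappa(a)\in\{0,1\}$. We obtain a homomorphism
$\Ker b\to\Z_2$, $\Lambda^a\ot\nu\mapsto\kappa(a)$. If $\kappa(a)=1$ for some $a$, then
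$\Lambda^a$ lies in $\Ker b$ and has order $2$, so this homomorphism is split surjective.
Otherwise it is trivial. In either case its kernel is
\[
\Br^0=\{\Lambda^{b(\nu)}\ot\nu\ :\ \nu\in N\}.
\]

It remains to show that $\Br^0\cong N$. Choose a totally ordered basis $(a_i)$ of the
$\mathbb F_2$-vector space $I=\Ker\kappa$ and put
\[
q\Bigl(\sum x_ia_i\Bigr)=\prod_{i<j}\langle a_i,a_j\rangle^{x_ix_j}\in N .
\]
The symbol is biadditive and alternating, so $q(a+a')=q(a)q(a')\langle a,a'\rangle$. Hence
$s(a)=\Lambda^a\ot q(a)$ defines a homomorphism $s\colon I\to M(G)$. For $a\in I$ we have
$b(\Lambda^a)=a$. By Lemma \ref{standard} it follows that $b$ vanishes on
$\langle a,a'\rangle$ for $a,a'\in I$, and so on the values of $q$. Thus
$\nu\mapsto s(b(\nu))\ot\nu$ is a homomorphism $N\to\Br^0$. It is bijective, with inverse
$\Lambda^a\ot\nu\mapsto\nu\,q(a)^{-1}$.
\end{proof}

Before the correction by $q$, the law induced on $N$ by $\Br^0$ is
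$\nu\,\sharp\,\nu'=\nu\nu'\langle b(\nu),b(\nu')\rangle$. For a finite group this is the
modified product introduced in \cite[\S2.1]{Ca}, on which the lemma is modelled.

\begin{theorem}\label{odd}
Let $p\ne2$. Then $\Br(\C)\cong H^2(G,\Gm)\times\Z_2$ if $\C$ contains $\sVec$, and
$\Br(\C)\cong H^2(G,\Gm)$ otherwise.
\end{theorem}
\begin{proof}
We apply Lemma \ref{untwist} with $N=H^2(G,\Gm)$. Here $\mu_2=\bA$ and the parity of
$\Lambda^a$ is $a$. So each $L$ has a unique expression $\Lambda^a\ot\nu$, in which $a$ is the
parity of $L$.

Let $\gamma_0\in\pi(k)$ be given by the $\Z_2$-grading of $\V$, and put $u=\phi(\gamma_0)$.
Since $\gamma_0$ acts on $\Pi$ by $-1$, we have $\kappa(a)=a(u)$. Let $\nu\in N$. Its fibre
$\nu_u$ is an invertible object of $\V$ with trivial self-symmetry, so $\nu_u\cong\one$. On this
fibre $\can_{\gamma_0}$ is the identity. So is $\ad_u$, which by (\ref{ad}) is given by the
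self-symmetry. Hence $\kappa(b(\nu))=0$, and the lemma applies.

If $\kappa(a)=1$, then $\Pi$, with $G$ acting by $(-1)^a$, belongs to $\Rep(G,\phi)$ and
generates a copy of $\sVec$. Conversely, if $\C$ contains $\sVec$, then $G$ acts on its odd
line by a character $(-1)^a$ with $a(u)=1$.
\end{proof}

\begin{theorem}\label{even}
Let $p=2$. Then the following sequence is exact:
\[
1\longrightarrow\Br(\C)\xrightarrow{\ \lambda\ }M(G)\xrightarrow{\ b\ }
\Hom(G,\alpha_2)\longrightarrow1 .
\]
\end{theorem}
\begin{proof}
By Theorem \ref{exact} and Lemma \ref{pairings}, only the surjectivity of $b$ is left. Given
$a$, choose $c\in k$ with $c(1+c\kappa(a))=1$. Then $b(\Lambda^{ca})=a$ by Lemma \ref{standard}.
\end{proof}

\section{The Brauer group of the Verlinde categories}\label{verlinde}

In this section $p>0$. We begin with the last part of Theorem B.

\begin{proposition}\label{torsion}
For every finite symmetric tensor category $\C$, the group $\Br(\C)$ has finite exponent.
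\end{proposition}
\begin{proof}
By Theorems \ref{fibre} and \ref{exact} it suffices to bound the exponent of $M(G)$, for a
finite group scheme $G$ in $\V$. Let $J\subset\cO$ be as in Lemma \ref{radical}, so that
$\cO/J$ is the algebra of functions on $\Gamma=G(k)$. Let $L\in M(G)$. We replace $L$ by a
power three times, each time with an exponent that depends only on $G$.

\emph{Step 1.} Invertible objects of $\V$ have order at most $2$, and $|\Gamma|$ kills
$H^2(\Gamma,k^\times)$. After replacing $L$ by $L^{\ot2|\Gamma|}$, we may assume that $L/JL$
has a multiplicative trivialization $s$.

\emph{Step 2.} Let $I$ be an ideal with $I^2=0$ in a commutative algebra $B$. Let $N$ be an
invertible $B$-module with a trivialization $\bar s$ of $N/IN$. Then $\bar s$ identifies $IN$
with $I$, and the preimage of $\bar s(\one)$ in $N$ is an extension $E_N$ of $\one$ by $I$. A
splitting of $E_N$ lifts $\bar s$ to a map $B\to N$. This map is an isomorphism, since it is so
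on $I$ and modulo $I$.

For two such modules, the map $E_N\ot E_{N'}\to N\ot_BN'$ kills $I\ot I$ and identifies
$E_{N\ot N'}$ with the Baer sum of $E_N$ and $E_{N'}$. The group $\Ext^1(\one,I)$ is a
$k$-vector space, so $\bar s^{\ot p}$ always lifts to a trivialization of $N^{\ot p}$. We apply
this successively to $B=\cO/J^{2^{i+1}}$ and $I=J^{2^i}/J^{2^{i+1}}$. After replacing $L$ and
$s$ by a power, we may assume that $s$ lifts to a trivialization $t$ of the $\cO$-module $L$.

\emph{Step 3.} We have $t_gt_h=\sigma(g,h)t_{gh}$ for an element $\sigma$ of the commutative
$k$-algebra $\Hom(\one,\cO\ot\cO)$. By Step 1, $\sigma$ is congruent to $1$ modulo the nilpotent
ideal $J\ot\cO+\cO\ot J$. Hence $\sigma^{p^r}=1$ for a suitable $r$, and $t^{\ot p^r}$ is a
multiplicative trivialization of $L^{\ot p^r}$.
\end{proof}

We shall use the theory of symmetric graded extensions of Davydov and Nikshych
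\cite[\S\S1.2--1.4, 2, 5, 8]{DN2}. Let $\E$ be a finite symmetric tensor category, let
$\Inv(\E)$ be its group of invertible objects, and let $\Sigma$ be a finite abelian group. A
subscript $2$ on an abelian group denotes here its $2$-torsion subgroup.

\begin{itemize}
\item[(E1)] Passing to modules identifies $\Br(\E)$ with the group $\Pic(\E)$ of invertible
$\E$-module categories. A symmetric monoidal $2$-functor from $\Sigma$ to the Picard $2$-group of
$\E$ yields a $\Sigma$-graded finite symmetric tensor category with trivial component $\E$. Its
components are the values of the $2$-functor.
\item[(E2)] There is a homomorphism $Q\colon\Br(\E)\to\Inv(\E)_2$, and the first obstruction to
lifting a homomorphism $\rho\colon\Sigma\to\Br(\E)$ to such a $2$-functor is $Q\rho$. If it
vanishes, $\rho$ lifts to the $1$-truncation of the Picard $2$-group. For such a lift there is
one further obstruction. It lies in
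$H^4_{\mathrm{sym}}(\Sigma,k^\times)\cong\Hom(\Sigma_2,k^\times)$ and is natural in $\Sigma$.
\end{itemize}

\begin{lemma}\label{split}
Let $\Sigma$ be a finite subgroup of $\Ker Q\subset\Br(\E)$. There is a tensor functor from $\E$
to some $\Ver_{p^m}$ that sends $\Sigma$ to the trivial Brauer class.
\end{lemma}
\begin{proof}
The first obstruction for the inclusion of $\Sigma$ vanishes. Choose a lift to the
$1$-truncation, and pull it back along a surjection $\Sigma'=(\Z/2l\Z)^r\to\Sigma$, where $l$ is
the exponent of $\Sigma$. This surjection kills $\Sigma'_2$, so the second obstruction for
$\Sigma'$ vanishes. We obtain a finite symmetric $\Sigma'$-graded extension $\widetilde\E$ of
$\E$.

For $[A]\in\Sigma$, the category of $A$-modules in $\E$ is a component of $\widetilde\E$. Let
$X\in\widetilde\E$ correspond to the free module. Its internal endomorphism algebra over $\E$ is
$X\ot X^*$. It is also $A$ or $A^\op$, according to conventions. So $[A]$ becomes trivial in
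$\Br(\widetilde\E)$. Now apply Theorem \ref{fibre} to $\widetilde\E$.
\end{proof}

\begin{lemma}\label{kernel}
Let $\E$ be a tensor subcategory of $\Ver_{p^m}$. The kernel of $\Br(\E)\to\Br(\Ver_{p^m})$ is
trivial, unless $p=2$ and $\E=\Ver_{2^j}^+$ for some $j\ge2$. In that case it has order $2$ and is
generated by $\iEnd(T_1)$, with $T_1\in\Ver_{2^j}$.
\end{lemma}
\begin{proof}
A class in the kernel is represented by $\iEnd(X)$, with $X\in\Ver_{p^m}$ and $X\ot X^*\in\E$. Let
$S$ be a simple subobject of $X$. Then $S\ot S^*$ and $X\ot S^*$ lie in $\E$, and
$\iEnd(X)\ot\iEnd(S)^\op\cong\iEnd(X\ot S^*)$. So the class is also represented by $\iEnd(S)$. It is
trivial if $S\in\E$, and we assume that $S\notin\E$.

By (V1), $S\ot S\in\E$. Let $\E_1$ consist of the subquotients of the objects $Y\ot S$ with
$Y\in\E$. If a simple object $Z$ belonged to both $\E$ and $\E_1$, then $Z\ot S$ would lie in $\E$,
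and so would $S\subset Z^*\ot Z\ot S$. Hence objects of $\E$ and of $\E_1$ have no composition factor
in common. It follows that $\E'=\E\oplus\E_1$ is a tensor subcategory of $\Ver_{p^m}$, with a
nontrivial $\Z_2$-grading whose even part is $\E$.

The categories $\Ver_{p^j}^+$ have no such grading. Indeed, they are generated by $T_1\ot T_1$. For
$p=2$ this object is $T_2$, which is indecomposable by (V1) and contains $\one$, so it is even. For
$p$ odd it is $\one\oplus T_2$, where $T_2$ is zero or indecomposable and is a summand of
$T_2\ot T_2$, so again it is even. Each of $\sVec$ and $\Ver_{p^j}$ is generated by a simple object,
and so has only one nontrivial $\Z_2$-grading. By (V3), the pair $(\E,\E')$ is $(\Vect,\sVec)$ or
$(\Ver^+_{p^j},\Ver_{p^j})$.

If $p$ is odd, then $S\ot\Pi\in\E$, and $\iEnd(S)\cong\iEnd(S\ot\Pi)$ is trivial in $\Br(\E)$. If
$p=2$, then $S\ot T_1$ and $T_1\ot T_1$ lie in $\E$. So $[\iEnd(S)]=[\iEnd(T_1)]$, and this class has
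order at most $2$. It is nontrivial, because an isomorphism $\iEnd(T_1)\cong\iEnd(Y)$ with $Y\in\E$
would give $\FPdim Y=2\cos(\pi/2^j)\notin\Z[2\cos(2\pi/2^j)]$.
\end{proof}

\begin{theorem}\label{ver}
For $p$ odd, $\Br(\Ver_{p^n}^+)=1$ and $\Br(\Ver_{p^n})\cong\Z_2$, generated by the Clifford algebra
$\one\oplus\Pi$. For $p=2$ and $n\ge2$, $\Br(\Ver_{2^n})=1$ and $\Br(\Ver_{2^n}^+)\cong\Z_2$,
generated by $\iEnd(T_1)$.
\end{theorem}
\begin{proof}
Let $\E$ be one of these categories and let $\Sigma$ be a finite subgroup of $\Ker Q$. By Lemma
\ref{split}, a tensor functor $\E\to\Ver_{p^m}$ kills $\Sigma$. By (V3) this functor is an equivalence
onto a tensor subcategory. For $p=2$ that subcategory is the same member of the chain as $\E$, since
the members have distinct Frobenius--Perron dimensions. By Lemma \ref{kernel}, $|\Sigma|\le2$ if
$\E=\Ver_{2^n}^+$, and $\Sigma=1$ in all other cases. By Proposition \ref{torsion}, $\Ker Q$ is the
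directed union of its finite subgroups, so it satisfies the same bounds.

If $p=2$, or if $\E=\Ver_{p^n}^+$, then $\Inv(\E)=1$ and $\Ker Q=\Br(\E)$. Together with Lemma
\ref{kernel}, this settles these cases. If $p$ is odd and $\E=\Ver_{p^n}$, then $Q$ embeds $\Br(\E)$ in
$\Inv(\E)=\Z_2$. The Clifford algebra is Azumaya of dimension $2$. Its class is nontrivial, because
$\sqrt2\notin\Z[2\cos(2\pi/p^n)]$ and this ring contains the dimensions of all objects of $\E$.
\end{proof}

Comparing with Theorem \ref{odd} for the identity functor, we obtain the following.

\begin{corollary}
For $p$ odd, $H^2(\pi(\Ver_{p^n}),\Gm)=1$.
\end{corollary}

\section{The Brauer group of a triangular Hopf algebra}\label{hopf}

Let $(H,R)$ be a finite-dimensional triangular Hopf algebra. Its module category $\C$ is integral, and
so is the image of $\C$ under a tensor functor \cite[\S6.2]{EGNO}. By Theorem \ref{fibre}, $\C$ therefore
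fibres over $\sVec$ if $p\neq2$, and over $\Ver_4^+$ if $p=2$. This consequence of Theorem \ref{fibre} is
not new; for $p>2$ it is pointed out in the introduction of \cite{BEO}.

\subsection{Characteristic different from $2$}

Here $G$ is a finite supergroup scheme, and $\phi$ amounts to an element $u\in G(k)$, with $u^2=1$, that
acts on $G$ by the parity automorphism.

A \emph{Harish-Chandra pair} consists of an affine algebraic group scheme $G_0$, a finite-dimensional
$G_0$-module $V$, and an equivariant linear map $\beta\colon S^2V\to\Lie(G_0)$ such that
$\beta(v,v)\cdot v=0$ for all $v\in V$. Taking the even part and the odd bracket is an equivalence from
affine algebraic supergroup schemes to Harish-Chandra pairs, and it preserves and reflects short exact
sequences; see \cite{Ma} and \cite[Theorems 12.10, 12.11]{MZ}. Let $(G_0,V,\beta)$ be the pair of $G$.

\begin{lemma}\label{HC}
There is an exact sequence
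\[
\Hom(G_0,\Gm)\xrightarrow{\ \delta\ }S^2(V^*)^{G_0}\to H^2(G,\Gm)\xrightarrow{\ \mathrm{res}\ }
H^2(G_0,\Gm)\xrightarrow{\ o\ }\Ext^1_{G_0}(S^2V,k).
\]
Here $\delta(\chi)=d\chi\circ\beta$. For a central extension $\widetilde G_0$ of $G_0$, the class
$o(\widetilde G_0)$ is the pull-back along $\beta$ of the extension of $G_0$-modules
$0\to k\to\Lie(\widetilde G_0)\to\Lie(G_0)\to0$.
\end{lemma}
\begin{proof}
The Harish-Chandra pair of a central extension of $G$ by $\Gm$ has the form
$(\widetilde G_0,V,\widetilde\beta)$. Here $\widetilde G_0$ is a central extension of $G_0$ by $\Gm$, acting
on $V$ through $G_0$, and $\widetilde\beta$ is an equivariant lift of $\beta$.

Conversely, any such data form a Harish-Chandra pair, because $\Lie(\Gm)$ acts on $V$ by zero. They define
an extension $\widetilde G$ of $G$ by $\Gm$. It is central, since multiplication
$\Gm\times\widetilde G_0\to\widetilde G_0$ and the identity of $V$ form a morphism of pairs. So
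$H^2(G,\Gm)$ is the group of isomorphism classes of pairs $(\widetilde G_0,\widetilde\beta)$ under Baer sum.

A lift $\widetilde\beta$ exists if and only if $o(\widetilde G_0)=0$. The lifts for
$\widetilde G_0=G_0\times\Gm$ are the maps $(\beta,\Omega)$ with $\Omega\in S^2(V^*)^{G_0}$, and this defines
the second arrow. The automorphisms of the extension $G_0\times\Gm$ are the maps
$(g,z)\mapsto(g,\chi(g)z)$, with $\chi$ a character. Such a map changes $\Omega$ into
$\Omega+d\chi\circ\beta$. These three observations give exactness at the three inner terms.
\end{proof}

\begin{proof}[Proof of Theorem A]
Apply Theorem \ref{odd} and Lemma \ref{HC}. We have $\Hom(G,\Z_2)=\Hom(G(k),\Z_2)$, and $u$ is central in
$G(k)$. So there is an $a$ with $a(u)=1$ if and only if $u\ne1$ and $\langle u\rangle$ is a direct factor of
$G(k)$.
\end{proof}

If $\beta=0$, then $\delta=0$ and the projection $G\to G_0$ splits $\mathrm{res}$. This gives the next
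corollary, with $\epsilon$ defined as in (\ref{carnovale}) for $\Gamma=G(k)$.

\begin{corollary}
If $p\neq2$ and $\beta=0$, then
$BM(k,H,R)\cong H^2(G_0,\Gm)\times S^2(V^*)^{G_0}\times\Z_2^{\,\epsilon}$. In particular,
{\rm(\ref{carnovale})} holds for $k[\Gamma]\ltimes\wedge V$ even when $p$ divides $|\Gamma|$.
\end{corollary}

For $p=0$ we have $\Lie(G_0)=0$, so $\beta=0$, and we recover the theorem of \cite{Ca}.

\subsection{Characteristic $2$}

For every triangular Hopf algebra, Theorem \ref{even} describes $BM(k,H,R)$ in terms of a finite group
scheme $G$ in $\Ver_4^+$. We evaluate it when $G$ is an ordinary group scheme. In this case $H=kG$ is
cocommutative, $\phi\colon\alpha_2\to G$ is given by a central primitive element $d\in H$ with $d^2=0$, and
$R=R_d=1\ot1+d\ot d$. Let $H^2(H,k)$ be Sweedler's cohomology group, that is, the group of ordinary
$2$-cocycles $G\times G\to\Gm$ modulo coboundaries.

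\begin{theorem}\label{hopftwo}
With this notation,
\[
BM(k,H,R_d)\cong\begin{cases}
H^2(H,k)\times\Z_2&\text{if $d\ne0$ and $\phi(\alpha_2)$ is a direct factor of $G$,}\\
H^2(H,k)&\text{otherwise.}\end{cases}
\]
\end{theorem}
\begin{proof}
Since $d$ acts on $\cO$ by zero, an invertible $\cO$-module in $\Ver_4^+$ is a free module $\cO t$ with
$dt=at$, where $a\in\cO$ and $a^2=0$. An associative product on it is given by an ordinary $2$-cocycle
$\sigma$. The product commutes with $d$ if and only if $a$ is primitive, that is,
$a\in\Hom(G,\alpha_2)$. A change of generator fixes $a$ and changes $\sigma$ by a coboundary. So every element
of $M(G)$ is uniquely of the form $\Lambda^a\ot\nu$ with $\nu\in N=H^2(H,k)$. The subgroup $N$ contains the
classes $\langle a,a'\rangle$.

If $\nu=[\sigma]$, then $d$ acts on $\nu$ by zero, and
$b_\nu(\gamma,h)=\sigma(h,\phi(\gamma))\,\sigma(\phi(\gamma),h)^{-1}$. A normalized cocycle on $\alpha_2$ has
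the form $1+cxy$ with $c\in k$, so it is symmetric. Hence $\kappa(b(\nu))=0$, and Lemma \ref{untwist} applies.
Finally, $\kappa(a)=1$ means that $a$ is a retraction of the central homomorphism $\phi$.
\end{proof}

\section{Comparison with known exact sequences}\label{comparison}

The dual of a multiplicative line bundle is a Galois object for the group algebra of $G$. When $F$ is the
identity functor, the condition $b_L=1$ plays the role of quantum commutativity in Zhang's exact sequence
\cite{Zh}. In that case Theorem \ref{exact} is a variant of the known descriptions of the Brauer group by
quantum commutative Galois objects \cite{ZZ,DZ}, and by braided autoequivalences of the Drinfeld centre
\cite{DN1,SY}. Our use of \cite{CSZ} in Lemma \ref{surjective} parallels its use in \cite{OU,SY}. When $\phi$
is omitted, that is, for the category of all representations of $G$ in $\D$, the corresponding statement is
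Beattie's sequence, in the form given by Cuadra and Femi\'c \cite{CuF}.

Those descriptions are not used in our proofs. The advantage of Theorem \ref{exact} is that the fibre functor
can be chosen freely. For a Verlinde target the group $P(\pi,G)$ collapses to $\Hom(G,\Z_2)$ or
$\Hom(G,\alpha_2)$, and this is what makes the computation possible.

\section{Example: supergroups with central odd bracket}\label{example}

Let $p$ be odd and let $G_0=\langle u\rangle\times\alpha_p^r\times\mu_p^s$, where $u$ has order $2$. Write
$\Lie(G_0)=\mathfrak a\oplus k^s$ with $\mathfrak a=\Lie(\alpha_p^r)$. Let $u$ act on $V=k^n$ by $-1$, and let
the other factors act trivially. Any linear map
$\beta=(\beta_{\mathfrak a},\beta_1,\dots,\beta_s)\colon S^2V\to\Lie(G_0)$ defines a Harish-Chandra pair, and so
a triangular Hopf algebra $(H,R_u)$ of dimension $2^{n+1}p^{r+s}$.

The differentials of the characters of $G_0$ are the $\mathbb F_p$-linear combinations of the coordinates on
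$k^s$. Hence the image of $\delta$ is $\sum_i\mathbb F_p\beta_i$.

Commutative extensions of $G_0$ by $\Gm$ split, since $k$ is algebraically closed. So a central extension of
$G_0$ is determined by its commutator pairing. The Cartier dual of $G_0$ is
$\Z_2\times\alpha_p^r\times\Z_p^s$, where $\Z_p$ is cyclic of order $p$. It follows that an alternating pairing on
$G_0$ is trivial on $\langle u\rangle$ and on $\mu_p^s$. It therefore has the form
$\prod_{i,j}\exp(\omega_{ij}x_iy_j)$ for some $\omega\in\wedge^2\mathfrak a^*$, where $\exp$ is the truncated
exponential. The same formula with $\omega/2$ in place of $\omega$ gives a cocycle with this commutator. Thus
$H^2(G_0,\Gm)\cong\wedge^2\mathfrak a^*$.

In the extension given by $\omega$, a point $x$ of $\alpha_p^r$ acts on a lift of $y\in\mathfrak a$ by adding
$\omega(x,y)\in\Lie(\Gm)$. Since $G_0$ acts trivially on $S^2V$, we have $o(\omega)=0$ if and only if
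$\mathfrak b=\beta_{\mathfrak a}(S^2V)$ lies in the radical of $\omega$. These classes are inflated from the
quotient of $G$ with Lie algebra $\mathfrak a/\mathfrak b$, and inflation splits $\mathrm{res}$ over its image. As
$G(k)=\langle u\rangle$, Theorem A gives
\[
BM(k,H,R_u)\cong\Z_2\times\wedge^2(\mathfrak a/\mathfrak b)^*\times
S^2(V^*)\Big/\sum_{i=1}^s\mathbb F_p\,\beta_i .
\]
In particular $\delta\neq0$ as soon as some $\beta_i\ne0$, and $o\ne0$ as soon as $r\ge2$ and
$\beta_{\mathfrak a}\ne0$. So in odd characteristic an invariant symmetric form can represent the trivial Brauer
class, and a cohomology class of the even part need not extend. Neither happens in characteristic zero.

\end{document}
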